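\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\cD}{{\cal D}}
\newcommand{\sta}{\Pi_5^{\rm sta}}
\newcommand{\dyn}{\Pi_5^{\rm dyn}}

\begin{document}

\title{Exact chiral separation effect in quark matter with heavy impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chiral separation effect (CSE) in the Kondo phase of quark matter, which has so far been evaluated numerically, for a weak field, and without vertex corrections. We construct a gauge-invariant model whose large-$N_c$ saddle point is the hedgehog Kondo condensate, and solve it analytically. The equilibrium axial current is obtained in closed form for any field strength, temperature, impurity density, and heavy-quark charge. The linear response is obtained at all frequencies and momenta. For a condensate of constant magnitude we prove that the CSE is enhanced in both the static and the dynamical limit at every temperature. In cold dense matter the dynamical enhancement factor is $3-2Z$, with $Z$ the light-quark weight on the Fermi surface, and the response has a resonance at the hybridization gap. The static enhancement can be reversed by a cutoff and is exactly absent for the conserved axial current, whereas the dynamical one survives in both cases.
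\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

A magnetic field applied to massless quarks at chemical potential $\mu$ generates an axial current, $\langle{\bm j}_5\rangle=e{\bm B}\,\Pi_5$. This is the chiral separation effect (CSE)~\cite{SonZhit,Metlitski,Newman}, which is relevant to heavy-ion collisions and neutron stars and has been measured on the lattice in dense two-color quantum chromodynamics (QCD)~\cite{Buividovich}. For free quarks with $N_c$ colors, $\Pi_5=N_c\mu/(2\pi^2)$ in the {\it static limit}, where the frequency is sent to zero before the momentum. In the opposite order, the {\it dynamical limit}, one finds a third of this value~\cite{KW,Source}.

Heavy quarks immersed in quark matter give rise to the QCD Kondo effect~\cite{YasuiSudoh,Hattori15}. At the mean-field level it is described by a light-heavy condensate $\Delta$ with a hedgehog structure in momentum space~\cite{YSI1,YSI2}. Suenaga, Araki, Suzuki, and Yasui~\cite{Source} found numerically that this condensate enhances the CSE in both limits, by a factor of about three in the dynamical one (see also Refs.~\cite{Araki,Review}). Their calculation is restricted to a weak field, to equal light- and heavy-quark charges, and to a heavy-quark level pinned at the Fermi energy. It also uses the bare photon vertex, which violates the Ward-Takahashi identity. Vertex corrections were later included in a study of the heavy-quark spin polarization~\cite{HQSP}, in a small-momentum expansion with undetermined transverse functions set to zero. The Kondo effect in a strong field has been studied in the lowest Landau level (LLL)~\cite{Ozaki,Hattori22}. To our knowledge, neither a gauge-invariant nor a closed-form result for the CSE in the Kondo phase has been given.

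In this paper we remove these restrictions. We introduce a gauge-invariant interaction whose mean-field Hamiltonian reduces to that of Ref.~\cite{Source} at zero field and is a matrix function of the single operator ${\bm\sigma}\cdot(-i{\bm\nabla}-e{\bm A})$. This property fixes the vertex completely and makes the problem solvable to all orders in $B$. The main results are the closed form~(\ref{StaMain}) of the static response, the full response function~(\ref{PiFull}), and the inequalities
\begin{equation}
\dyn>\frac13\,\sta>\frac{N_c\mu}{6\pi^2}\,,
\label{Ineq}
\end{equation}
valid for the hedgehog condensate at any temperature $T>0$ and any impurity density. We also determine which part of the enhancement is robust against the cutoff and the definition of the current.

Several tools are borrowed. The reduction of the axial current to the LLL is the index argument of Ref.~\cite{Metlitski}. Finite-difference vertices are familiar from Ref.~\cite{BallChiu} and from nonlocal quark models~\cite{Dorokhov}, where local and conserved currents must also be distinguished. The Fermi-surface origin of the difference between the two limits is known from the gyrotropic magnetic effect~\cite{MaPesin,Zhong} and from Ref.~\cite{Araki}.

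We define the model in Sec.~\ref{sec:Model} and derive the axial current in Sec.~\ref{sec:Analysis}. Section~\ref{sec:Results} contains the closed-form results. Gauge invariance and unequal charges are treated in Sec.~\ref{sec:Gauge}, and Sec.~\ref{sec:Conclusion} is devoted to conclusions.

\section{Model}
\label{sec:Model}

We consider a massless quark $\psi$ of charge $e$ and a static two-component heavy quark $\Psi_v$ of charge $e_Q$, described by
\begin{equation}
{\cal L}=\bar\psi(i\slashed{D}+\mu\gamma_0)\psi+\Psi_v^\dagger(iD_0-\lambda)\Psi_v
+\frac{G}{N_c}\sum_{c=R,L}(\phi_c^\dagger\Psi_v)(\Psi_v^\dagger\phi_c)\,.
\label{Lag}
\end{equation}
Here $D_\mu\psi=(\partial_\mu+ieA_\mu)\psi$, $D_0\Psi_v=(\partial_0+ie_QA_0)\Psi_v$, and spin and color are contracted within each parenthesis. The parameter $\lambda$ controls the heavy-quark density~\cite{YSI1,YSI2}; Ref.~\cite{Source} corresponds to $\lambda=0$. The fields $\phi_c$ are built from the Weyl components of $\psi$ as
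\begin{equation}
\phi_R=g(\cD)\psi_R\,,\qquad \phi_L=g(-\cD)\psi_L\,,\qquad
\cD\equiv{\bm\sigma}\cdot(-i{\bm\nabla}-e{\bm A})\,,
\end{equation}
with a real form factor $g(k)$ that vanishes for $k<0$. Since $\phi_c$ transforms like $\psi_c$, Eq.~(\ref{Lag}) is gauge invariant for any $e$ and $e_Q$. Our main choice is the {\it hedgehog form factor} $g(k)=\theta(k)$. Other choices are examined in Sec.~\ref{sec:Robust}.

With auxiliary fields $V_c(x)$, the interaction becomes $-\sum_c[V_c\,\phi_c^\dagger\Psi_v+{\rm h.c.}+N_c|V_c|^2/G]$. The effective action of $V_c$ is proportional to $N_c$, so that the saddle point is exact at leading order in $1/N_c$. We work at this order, around the uniform solution
\begin{equation}
V_R=V_L=V\equiv\sqrt2\,\Delta>0\,.
\end{equation}
In the gauge $A_0=0$, the single-particle Hamiltonian acting on $(\psi_R,\psi_L,\Psi_v)$ is then
\begin{equation}
H=h(\cD)\,,\qquad
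h(k)=\begin{pmatrix} k-\mu&0&Vg(k)\\ 0&-k-\mu&Vg(-k)\\ Vg(k)&Vg(-k)&\lambda\end{pmatrix}.
\label{Ham}
\end{equation}

For ${\bm A}=0$ we have $\theta(\pm\cD)=(1\pm{\bm\sigma}\cdot\hat{\bm p})/2$. Up to the sign of $\Psi_v$, the mixing term is therefore $\Delta\,\bar\psi(1+{\bm\gamma}\cdot\hat{\bm p})\Psi_v+{\rm h.c.}$, which is exactly the condensate of Ref.~\cite{Source}. That condensate hybridizes every positive-energy state of the light quark with the same strength, and no negative-energy state. Equation~(\ref{Ham}) keeps this property in the presence of the field.

Next we diagonalize $h(k)$. For $k=p>0$ the eigenvectors $|\zeta,k\rangle$ with $\zeta=+,-,{\rm a}$ are $(u_\pm,0,t_\pm)$ and $(0,1,0)$. Their energies are
\begin{equation}
E_p^\pm=\frac{\xi+\lambda\pm R_p}{2}\,,\qquad E_p^{\rm a}=-p-\mu\,,\qquad
R_p=\sqrt{(\xi-\lambda)^2+4V^2g(p)^2}\,,
\end{equation}
with $\xi=p-\mu$. The light- and heavy-quark weights are
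\begin{equation}
U_\pm=u_\pm^2=\frac{\partial E_p^\pm}{\partial\xi}=\frac12\Big(1\pm\frac{\xi-\lambda}{R_p}\Big),\qquad W_\pm=t_\pm^2=1-U_\pm\,,
\label{Weights}
\end{equation}
and we set $U_{\rm a}=1$. For $k=-p$ the energies are the same and the first two components are exchanged, which expresses parity.

With $f(E)=1/({\rm e}^{E/T}+1)$, the gap equation at zero field reads
\begin{equation}
\frac1G=\int\frac{d^3p}{(2\pi)^3}\,g(p)^2\,\frac{f(E_p^-)-f(E_p^+)}{R_p}\,.
\label{Gap}
\end{equation}
For a sharp cutoff it has the same form as in Refs.~\cite{YSI2,HQSP}. Following Ref.~\cite{Source}, we use $V$ rather than $G$ as the parameter, so that $g=\theta$ means removing the cutoff at fixed $V$. We show in Sec.~\ref{sec:Gauge} that keeping $V$ and $\lambda$ uniform in the presence of the field is self-consistent.

\section{Analysis}
\label{sec:Analysis}

\subsection{Static field of arbitrary strength}
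\label{sec:Static}

The axial current is ${\bm j}_5=\bar\psi{\bm\gamma}\gamma_5\psi=\psi_R^\dagger{\bm\sigma}\psi_R+\psi_L^\dagger{\bm\sigma}\psi_L$, with the fields antisymmetrically ordered. In a static field the density matrix $f(H)$ is a function of $\cD$. With $O={\rm diag}(1,1,0)$ we thus have
\begin{equation}
\langle{\bm j}_5({\bm x})\rangle=N_c\,{\rm tr}\big[{\bm\sigma}\langle{\bm x}|\nu(\cD)|{\bm x}\rangle\big]\,,\qquad
\nu(k)={\rm tr}\big[O f(h(k))\big]-1\,.
\label{J5nu}
\end{equation}
By parity $\nu$ is even, and for $p>0$
\begin{equation}
\nu(p)=\sum_{\zeta=\pm}U_\zeta f(E_p^\zeta)-f(p+\mu)\,.
\end{equation}
We regulate the trace by a function of $\cD^2$. The regulator can be removed at the end because $\nu(p)=O(p^{-2})$.

Let the field be ${\bm B}=B(x,y)\hat{\bm z}$, with total flux $\Phi$ through a transverse torus. Then $\cD=\sigma^3p_z+\cD_\perp$ with $\{\sigma^3,\cD_\perp\}=0$, and $\nu(\cD)$ depends only on $\cD^2=p_z^2+\cD_\perp^2$. The operator $\cD_\perp$ pairs the nonzero modes of $\cD_\perp^2$ with opposite $\sigma^3$, so these modes cancel in the integral of Eq.~(\ref{J5nu}) over the torus. For the zero modes, the number with $\sigma^3=+1$ minus the number with $\sigma^3=-1$ is $e\Phi/2\pi$~\cite{AC}. Therefore
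\begin{equation}
\int d^2x\,\langle j_5^3\rangle=e\Phi\,\sta\,,\qquad
\sta=\frac{N_c}{2\pi^2}\int_0^\infty dp\,\nu(p)\,.
\label{LLL}
\end{equation}
In a uniform field, $\langle{\bm j}_5\rangle=e{\bm B}\,\sta$ holds to all orders in $B$ at given $V$ and $\lambda$. No LLL approximation is involved, since the higher levels cancel exactly.

\subsection{Linear response theory}
\label{sec:LRT}

We now turn to a weak field ${\bm A}\,{\rm e}^{-iq_0t+i{\bm q}\cdot{\bm x}}$, with ${\rm Im}\,q_0>0$ or $q_0=0$. The unperturbed eigenstates of $\cD$ have momentum ${\bm p}$, helicity $s=\pm1$, and eigenvalue $k=sp$. Their projectors are $P_s({\bm p})=(1+s{\bm\sigma}\cdot\hat{\bm p})/2$.

Expanding $[\cD,h(\cD)]=0$ to first order in $\delta\cD=-e{\bm\sigma}\cdot{\bm A}$ gives the Daleckii-Krein formula~\cite{Bhatia}
\begin{equation}
\langle k'|\delta H|k\rangle=h^{[1]}(k',k)\,\langle k'|\delta\cD|k\rangle\,,\qquad
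h^{[1]}(k',k)\equiv\frac{h(k')-h(k)}{k'-k}\,.
\end{equation}
Thus $\delta H=-eA^j\Gamma^j$ with the full vertex
\begin{equation}
\Gamma^j({\bm p}',{\bm p})=\sum_{s,s'}P_{s'}({\bm p}')\,\sigma^jP_s({\bm p})\;h^{[1]}(s'p',sp)\,,\qquad{\bm p}'={\bm p}+{\bm q}\,.
\label{Vertex}
\end{equation}
The Kubo formula takes the form
\begin{align}
\langle j_5^i\rangle&=-eN_cA^j\int\frac{d^3p}{(2\pi)^3}\sum_{s,s'}{\rm tr}\big[\sigma^iP_{s'}({\bm p}')\sigma^jP_s({\bm p})\big]\,K(sp,s'p')\,,\\
K(k,k')&=\sum_{\zeta,\zeta'}\langle\zeta,k|O|\zeta',k'\rangle\,\langle\zeta',k'|h^{[1]}|\zeta,k\rangle\,
\frac{f(E_p^\zeta)-f(E_{p'}^{\zeta'})}{q_0+E_p^\zeta-E_{p'}^{\zeta'}}\,.
\label{Kernel}
\end{align}
Parity implies $K(-k,-k')=-K(k,k')$. Only the part of the spin trace that is odd under $(s,s')\to(-s,-s')$ then contributes, and this part is $\frac i2\epsilon^{ijl}(s\hat p^l-s'\hat p'^l)$. Using ${\bm B}=i{\bm q}\times{\bm A}$ and rotational invariance, we obtain $\langle{\bm j}_5\rangle=e{\bm B}\,\Pi_5$ with
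\begin{equation}
\Pi_5(q_0,{\bm q})=-\frac{N_c}{2q^2}\int\frac{d^3p}{(2\pi)^3}\sum_{s,s'}(s'\hat{\bm p}'-s\hat{\bm p})\cdot{\bm q}\;K(sp,s'p')\,,
\label{PiK}
\end{equation}
where $q=|{\bm q}|$. The integral is defined with a cutoff on $p+p'$, which is then removed.

The vertex is evaluated with the identity
\begin{equation}
\langle\zeta',k'|h^{[1]}|\zeta,k\rangle=\frac{E_{p'}^{\zeta'}-E_p^\zeta}{k'-k}\,\langle\zeta',k'|\zeta,k\rangle\,.
\label{Identity}
\end{equation}
At $q_0=0$ it cancels the energy denominator, and completeness gives
\begin{equation}
K(k,k')\big|_{q_0=0}=\frac{\nu(k')-\nu(k)}{k'-k}\,.
\label{KStatic}
\end{equation}

For $g=\theta$ we can be explicit at any $q_0$. The two chiralities contribute equally to Eq.~(\ref{PiK}), so we keep $\psi_R$ and multiply by two. This field appears in the state $\zeta$ at $k=\epsilon_\zeta p$, with $\epsilon_\pm=1$ and $\epsilon_{\rm a}=-1$. If $kk'>0$, then $h^{[1]}={\rm diag}(1,-1,0)$ is the bare vertex. If $kk'<0$, one of the two states is pure $\psi_R$, and the overlap in Eq.~(\ref{Identity}) is $u_\pm$. Hence
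\begin{equation}
\Pi_5(q_0,{\bm q})=-\frac{N_c}{q^2}\int\frac{d^3p}{(2\pi)^3}\sum_{\zeta,\zeta'}
(\epsilon_{\zeta'}\hat{\bm p}'-\epsilon_\zeta\hat{\bm p})\cdot{\bm q}\;C_{\zeta'\zeta}\,
U_{\zeta'}(p')U_\zeta(p)\,\frac{f(E_p^\zeta)-f(E_{p'}^{\zeta'})}{q_0+E_p^\zeta-E_{p'}^{\zeta'}}\,,
\label{PiFull}
\end{equation}
where
\begin{equation}
C_{\zeta'\zeta}=1\quad(\epsilon_\zeta=\epsilon_{\zeta'})\,,\qquad
C_{\zeta'\zeta}=\frac{E_{p'}^{\zeta'}-E_p^\zeta}{\epsilon_{\zeta'}p'-\epsilon_\zeta p}\quad(\epsilon_\zeta\neq\epsilon_{\zeta'})\,.
\end{equation}
The response function of Ref.~\cite{Source} is Eq.~(\ref{PiFull}) with $\lambda=0$ and all $C_{\zeta'\zeta}$ replaced by unity.

\subsection{Zero-momentum limit}
\label{sec:Zero}

As derived in Appendix~\ref{app:Limit}, the ${\bm q}\to0$ limit of Eq.~(\ref{PiK}) is
\begin{equation}
\Pi_5(q_0,{\bm 0})=-\frac{N_c}{6\pi^2}\int_0^\infty dp\,\Big[2pK(p,p)+p^2\,(\partial_kK+\partial_{k'}K)(p,-p)\Big]\,.
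\label{Master}
\end{equation}
For the static kernel~(\ref{KStatic}) the bracket equals $2p\nu'+p\nu'$. An integration by parts reproduces Eq.~(\ref{LLL}), which confirms that the vertex agrees with the all-orders solution.

For $q_0\neq0$ the terms with $\zeta=\zeta'$ drop out of $K(p,p)$. For $g=\theta$ we use $U_+U_-=V^2/R_p^2$ and find $\Pi_5(q_0,{\bm 0})=\Pi_5^{\rm ph}+\Pi_5^{\rm pa}$. The particle-hole and particle-antiparticle parts are
\begin{align}
\Pi_5^{\rm ph}(q_0)&=\frac{2N_cV^2}{3\pi^2}\int_0^\infty dp\,p\,\frac{f(E_p^-)-f(E_p^+)}{R_p\,(R_p^2-q_0^2)}\,,
\label{Piph}\\
\Pi_5^{\rm pa}(q_0)&=-\frac{N_c}{6\pi^2}\int_0^\infty dp\,p\,(\partial_p-\partial_{p'})X(p,p')\big|_{p'=p}\,,
\label{Pipa}
\end{align}
with
\begin{equation}
X(p,p')=\sum_{\zeta=\pm}U_\zeta(p)\big[f(E_p^\zeta)-f(E_{p'}^{\rm a})\big]\frac{y_\zeta^2}{y_\zeta^2-q_0^2}\,,\qquad y_\zeta=E_p^\zeta-E_{p'}^{\rm a}\,.
\label{Xdef}
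\end{equation}

We define $\dyn$ by letting $q_0\to0$ from the upper half-plane. Appendix~\ref{app:Limit} shows that $\Pi_5^{\rm pa}$ is continuous in this limit, so that
\begin{equation}
\Pi_5^{\rm pa}(0)=-\frac{N_c}{6\pi^2}\int_0^\infty dp\,p\,\nu'(p)=\frac13\,\sta\,.
\label{Third}
\end{equation}
The two limits therefore differ only by the terms of $K(p,p)$ with $\zeta=\zeta'$:
\begin{equation}
\dyn=\sta+\frac{N_c}{3\pi^2}\int_0^\infty dp\,p\,\Big[\sum_{\zeta=\pm}U_\zeta\frac{dE_p^\zeta}{dp}f'(E_p^\zeta)-f'(E_p^{\rm a})\Big]\,.
\label{Intra}
\end{equation}
Equations~(\ref{Third}) and~(\ref{Intra}) also hold for a smooth form factor.

\section{Analytic results}
\label{sec:Results}

In this section we evaluate the above expressions. We take $g=\theta$ until Sec.~\ref{sec:Robust}. Zero-temperature values are understood as the limit $T\to0$.

\subsection{Static limit}

Let $w(p)$ be the free energy that the mode $p$ gains by hybridization:
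\begin{equation}
w(p)=T\ln\frac{(1+{\rm e}^{-E_p^+/T})(1+{\rm e}^{-E_p^-/T})}{(1+{\rm e}^{-\xi/T})(1+{\rm e}^{-\lambda/T})}
=T\ln\frac{\cosh\frac{\xi+\lambda}{2T}+\cosh\frac{R_p}{2T}}{\cosh\frac{\xi+\lambda}{2T}+\cosh\frac{\xi-\lambda}{2T}}\,.
\end{equation}
Because $U_\pm=\partial E_p^\pm/\partial\xi$, we can write
\begin{equation}
\nu(p)=f(p-\mu)-f(p+\mu)-\frac{\partial w}{\partial\xi}\,.
\label{nuw}
\end{equation}
The first two terms integrate to $\mu$. For $g=\theta$ the last one is a total derivative, and $w(\infty)=0$. Equation~(\ref{LLL}) becomes $\sta=N_c[\mu+w(0^+)]/(2\pi^2)$, namely
\begin{equation}
\sta=\frac{N_c}{2\pi^2}\left[\mu+T\ln\frac{\cosh\frac{\mu-\lambda}{2T}+\cosh\frac{R_0}{2T}}{\cosh\frac{\mu-\lambda}{2T}+\cosh\frac{\mu+\lambda}{2T}}\right],\qquad
R_0=\sqrt{(\mu+\lambda)^2+8\Delta^2}\,.
\label{StaMain}
\end{equation}
Since $R_0>|\mu+\lambda|$, the logarithm is positive and increases with $\Delta$. This proves the second inequality in Eq.~(\ref{Ineq}) for all real $\mu$ and $\lambda$.

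At $T=0$, with $\mu>0$ and $\lambda\ge0$, the result is
\begin{equation}
\sta=\frac{N_c}{4\pi^2}\Big[\mu-\lambda+\sqrt{(\mu+\lambda)^2+8\Delta^2}\Big]\,.
\label{StaZero}
\end{equation}
For $\lambda=0$ and small $\Delta$ this is $\frac{N_c}{2\pi^2}(\mu+2\Delta^2/\mu)$. The bare vertex gives $7\Delta^2/(3\mu)$ in place of $2\Delta^2/\mu$, as shown in Appendix~\ref{app:Bare}. The vertex correction is thus of the same order as the static enhancement, and removes one seventh of it.

\subsection{Dynamical limit}

Equations~(\ref{Piph}) and~(\ref{Third}) give
\begin{equation}
\dyn=\frac13\,\sta+\frac{2N_cV^2}{3\pi^2}\int_0^\infty dp\,p\,\frac{f(E_p^-)-f(E_p^+)}{R_p^3}\,.
\label{DynMain}
\end{equation}
The integrand is positive because $E_p^-<E_p^+$. This proves the first inequality in Eq.~(\ref{Ineq}). The dynamical response therefore exceeds its free value at every temperature and impurity density.

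To evaluate it, we use the energy as the integration variable in Eq.~(\ref{Intra}), with $dE=U_\zeta\,dp$. A hybridized state of energy $E$ has the momentum and light-quark weight
\begin{equation}
\bar p(E)=\mu+E-\frac{V^2}{E-\lambda}\,,\qquad Z(E)=\frac{(E-\lambda)^2}{(E-\lambda)^2+V^2}\,,
\end{equation}
and it exists if $\bar p(E)>0$. Hence
\begin{equation}
\dyn=\sta+\frac{N_c}{3\pi^2}\int_{-\infty}^\infty dE\,f'(E)\Big[Z(E)\,\bar p(E)\,\theta(\bar p(E))+(\mu+E)\,\theta(-\mu-E)\Big]\,.
\label{DynEnergy}
\end{equation}
At $T=0$ and $\mu,\lambda>0$ there is a Fermi surface, and we find
\begin{equation}
\dyn=\sta-\frac{N_c}{3\pi^2}\,Zp_F\,,\qquad p_F=\mu+\frac{2\Delta^2}{\lambda}\,,\qquad Z=\frac{\lambda^2}{\lambda^2+2\Delta^2}\,.
\label{DynZero}
\end{equation}

At $\lambda=0$ the last term in Eq.~(\ref{DynEnergy}) vanishes as $T\to0$. The ratio to the free dynamical response is then
\begin{equation}
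\frac{\dyn}{N_c\mu/6\pi^2}=\frac32\Big(1+\sqrt{1+8\Delta^2/\mu^2}\Big)\,.
\end{equation}
This is the gauge-invariant form of the factor of about three found in Ref.~\cite{Source}. For $\mu=0.5$~GeV and $\Delta=0.085$~GeV, the values quoted there, it equals $3.16$. By Eq.~(\ref{Third}), the approximate ratio $2:1$ between $\Pi_5^{\rm ph}$ and $\Pi_5^{\rm pa}$ seen in that work becomes exact.

Next we consider high density, $\mu\to\infty$ at fixed $V$, $\lambda$, and $T$. In this limit $w(0^+)/\mu\to0$ and $Z(E)\bar p(E)/\mu\to Z(E)$. Closing the contour in Eq.~(\ref{DynEnergy}) around the double poles of $f'$, we get
\begin{equation}
\frac{\dyn}{N_c\mu/6\pi^2}\;\to\;3+2\int dE\,f'(E)Z(E)
=1+\frac{V}{\pi T}\,{\rm Re}\,\psi^{(1)}\Big(\frac12+\frac{V+i\lambda}{2\pi T}\Big)\,,
\label{Trigamma}
\end{equation}
where $\psi^{(1)}$ is the trigamma function. For $\lambda=0$ the ratio rises as $1+\pi V/(2T)$ at $V\ll T$ and tends to $3$ at $V\gg T$. This accounts for the steep onset in $\Delta$ observed in Ref.~\cite{Source}, and for its turning into a jump at $T=0$.

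At $T=0$ the ratio~(\ref{Trigamma}) is $3-2Z$, which we can express through the impurity density. For $\lambda>0$,
\begin{equation}
n_Q=\frac{N_c}{\pi^2}\int_0^{p_F}dp\,p^2\,W_-=\frac{N_c}{\pi^2}\int_{E_0^-}^0dE\,\frac{V^2\bar p(E)^2}{(E-\lambda)^2}\;\simeq\;\frac{\rho V^2}{\lambda}\,,\qquad\rho=\frac{N_c\mu^2}{\pi^2}\,,
\end{equation}
where the last step holds at leading order in $\mu$. The enhancement factor is therefore
\begin{equation}
3-2Z=1+\frac{2n_Q}{n_Q+\rho\lambda}\,.
\end{equation}
The choice $\lambda=0$ fills the whole lower band, and so describes dense impurities. The factor of three nevertheless persists for $n_Q\gg\rho\lambda$. For $\lambda\ll\mu$ this includes densities far below that of the light quarks.

\subsection{Frequency dependence}

At $T=\lambda=0$ the integral~(\ref{Piph}) is elementary. We write $p=\xi+\mu$ and use $R_p$ as the variable in the first term and $\xi/R_p$ in the second. For $0<q_0<2V$ this yields
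\begin{equation}
\Pi_5^{\rm ph}(q_0)=\frac{2N_cV^2}{3\pi^2q_0}\left\{{\rm artanh}\frac{q_0}{R_0}+\frac{\mu}{S}\Big[\arctan\frac{q_0}{S}+\arctan\frac{q_0\mu}{SR_0}\Big]\right\},\qquad S=\sqrt{4V^2-q_0^2}\,.
\end{equation}
Higher frequencies follow by analytic continuation. Only $\zeta=+$ contributes to $\Pi_5^{\rm pa}$, which is real and analytic for $|q_0|<(\mu+R_0)/2$.

The response diverges at the hybridization gap $q_0=2V=2\sqrt2\Delta$. This resonance is present at any temperature if $\mu+\lambda>0$. Expanding Eq.~(\ref{Piph}) around the minimum of $R_p$ at $p=\mu+\lambda$, we find
\begin{equation}
\Pi_5^{\rm ph}(q_0)\simeq\frac{N_cV}{3\pi}\,(\mu+\lambda)\,\frac{f(\lambda-V)-f(\lambda+V)}{\sqrt{4V^2-q_0^2}}\qquad(q_0\to2V)\,.
\end{equation}
The enhancement near this frequency is limited only by damping, which is absent at leading order in $1/N_c$.

\subsection{Cutoff dependence and the conserved current}
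\label{sec:Robust}

Finally, we examine which of these effects depend on the form factor. For a sharp cutoff, $g(k)=\theta(k)\theta(\Lambda-k)$, Eq.~(\ref{nuw}) gives
\begin{equation}
\sta=\frac{N_c}{2\pi^2}\big[\mu+w(0^+)-w(\Lambda^-)\big]\,.
\end{equation}
At $T=\lambda=0$, $w=(R_p-|\xi|)/2$ decreases with $|\xi|$. The static CSE is then enhanced for $\Lambda>2\mu$ and {\it suppressed} for $\Lambda<2\mu$. With the above values of $\mu$ and $\Delta$, the cutoff $\Lambda=0.65$~GeV of Ref.~\cite{YSI2} changes the ratio to the free value from $1.05$ to $0.92$.

Now let $g$ be smooth, rising from $g(0)=0$ to $1$ and falling back to zero at a finite momentum. Then $w$ vanishes at both ends, and
\begin{equation}
\sta=\frac{N_c}{2\pi^2}\Big[\mu+\int_0^\infty dp\,\frac{dg}{dp}\frac{\partial w}{\partial g}\Big]\,,\qquad
0\le\frac{\partial w}{\partial g}=2V^2g\,\frac{f(E_p^-)-f(E_p^+)}{R_p}\le V\,.
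\label{Smooth}
\end{equation}
The integral thus lies between $-V$ and $V$. For $\lambda>0$ we further require $g=1$ on $[\mu,p_F]$. There is then a single Fermi surface at $T=0$, and Eq.~(\ref{Intra}) again gives Eq.~(\ref{DynZero}). The high-density factor $3-2Z$ is therefore the same for all such form factors.

Because the interaction is nonlocal, ${\bm j}_5$ is not the Noether current of the axial symmetry of Eq.~(\ref{Lag}). To obtain the latter we write $h=h_R+h_L+{\rm diag}(-\mu,-\mu,\lambda)$, where $h_c$ collects the remaining entries involving $\psi_c$. An axial gauge field enters as $h_R(\cD-{\bm\sigma}\cdot{\bm A}_5)+h_L(\cD+{\bm\sigma}\cdot{\bm A}_5)$, and the conserved current is ${\bm J}_5=-\delta H/\delta{\bm A}_5$. Its vertex follows from that of ${\bm j}_5$ by the replacement $O\to h_R^{[1]}-h_L^{[1]}$.

In a static field $f(H)$ is diagonal in $k$, so Eqs.~(\ref{J5nu}) and~(\ref{LLL}) hold with $O\to\partial_k(h_R-h_L)$. By the Hellmann-Feynman theorem, $\nu$ is replaced by
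\begin{equation}
\nu_J(p)=\sum_{\zeta=\pm}\frac{dE_p^\zeta}{dp}f(E_p^\zeta)-f(p+\mu)=f(p-\mu)-f(p+\mu)-\frac{dw}{dp}\,.
\end{equation}
The last term integrates to zero, and hence
\begin{equation}
\Pi_{J}^{\rm sta}=\frac{N_c\mu}{2\pi^2}
\label{JSta}
\end{equation}
for all $B$, $T$, $\lambda$, and $\Delta$. The current carried by the interaction cancels the integral in Eq.~(\ref{Smooth}) exactly. This reconciles the static enhancement of ${\bm j}_5$, which is twice the light-quark spin density, with the nonrenormalization arguments of Refs.~\cite{Metlitski,Newman,Zubkov}.

The dynamical enhancement is not canceled. At $T=0$, Appendix~\ref{app:Conserved} gives
\begin{equation}
\Pi_J^{\rm dyn}=\frac{N_c}{6\pi^2}\Big[3\mu-2Zp_F+\lambda(1-Z)^2\Big]\,.
\label{JDyn}
\end{equation}
The ratio to the free value is again $3-2Z$ at high density. For any $\mu>0$ it tends to exactly $3$ as $\lambda\to0^+$, with the range of $g$ following $p_F$.

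\section{Gauge invariance}
\label{sec:Gauge}

We first check the Ward-Takahashi identity. Since $P_{s'}({\bm p}')\,{\bm\sigma}\cdot{\bm q}\,P_s({\bm p})=(k'-k)P_{s'}({\bm p}')P_s({\bm p})$, the vertex~(\ref{Vertex}) satisfies
\begin{equation}
q^j\Gamma^j({\bm p}',{\bm p})=H({\bm p}')-H({\bm p})
\end{equation}
at all momenta. For $g=\theta$, the vertex generated by the hedgehog factor ${\bm\sigma}\cdot\hat{\bm p}$ is
\begin{equation}
\frac{\sigma^j-({\bm\sigma}\cdot\hat{\bm p}')\,\sigma^j\,({\bm\sigma}\cdot\hat{\bm p})}{p+p'}\,.
\end{equation}
At ${\bm q}=0$ it reduces to $[\sigma^j-\hat p^j({\bm\sigma}\cdot\hat{\bm p})]/p$, the correction derived in Ref.~\cite{Source}. The CSE also involves its terms of first order in ${\bm q}$. Their transverse part is not fixed by the identity~\cite{HQSP}; here it is fixed by the interaction~(\ref{Lag}).

Next we show that the results hold for $e_Q\neq e$, a case left open in Ref.~\cite{Source}. In the gauge $A_0=0$, $e_Q$ does not appear in Eq.~(\ref{Lag}). The heavy quark has no spatial derivative, so the action is invariant under
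\begin{equation}
\Psi_v\to{\rm e}^{i\alpha({\bm x})}\Psi_v\,,\qquad V_c\to{\rm e}^{-i\alpha({\bm x})}V_c
\end{equation}
for any time-independent $\alpha({\bm x})$. Although $V_c$ carries the charge $e-e_Q$, its common phase can be removed in this way and has no stiffness. The charged condensate therefore causes no Meissner effect, and the heavy quarks follow the field as if their charge were $e$. The same mechanism operates in heavy-fermion metals~\cite{ReadNewns,Coleman}.

It remains to verify that the field does not deform the condensate. In linear response, the fluctuations of $V_R$, $V_L$, and $\lambda$ with momentum ${\bm q}$ are invariant under rotations about ${\bm q}$. A transverse ${\bm A}$ has helicity $\pm1$ and cannot mix with them. For the Nambu-Goldstone mode this decoupling was noted in Refs.~\cite{HQSP,SuenagaKojo}. Equation~(\ref{PiFull}) is thus the complete response at leading order in $1/N_c$.

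In a uniform field of any strength, $\langle\Psi_v^\dagger\phi_c\rangle$ is of the form ${\rm tr}\langle{\bm x}|F(\cD)|{\bm x}\rangle$ with a real function $F$. It is independent of ${\bm x}$ by magnetic translation invariance, and equal for $c=R,L$ by parity. A uniform $V$ then remains a saddle point, and Eq.~(\ref{Gap}) becomes
\begin{equation}
\frac1G=\frac{|eB|}{4\pi^2}\sum_{n=0}^\infty(2-\delta_{n0})\int_0^\infty dp_z\,
g(p)^2\,\frac{f(E_p^-)-f(E_p^+)}{R_p}\bigg|_{p=\sqrt{p_z^2+2n|eB|}}\,.
\end{equation}
Any nonlinearity of the equilibrium current in $B$ enters only through the values of $V$ and $\lambda$ in the field.

\section{Conclusions}
\label{sec:Conclusion}

We solved a gauge-invariant model of the CSE in the Kondo phase at leading order in $1/N_c$. For the hedgehog condensate, the equilibrium current is given by Eq.~(\ref{StaMain}) for any field strength, temperature, impurity density, and heavy-quark charge. The linear response at all frequencies and momenta is given by Eq.~(\ref{PiFull}). These formulas turn the numerical observation of Ref.~\cite{Source} into the inequalities~(\ref{Ineq}), and predict a resonance at $q_0=2\sqrt2\Delta$.

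The two limits have a different status. The static enhancement depends on the form factor, can be reversed by a commonly used cutoff, and is absent for the conserved current. The dynamical factor $3-2Z$ of cold dense matter holds for both currents and for the whole class of form factors considered. It is controlled by the light-quark weight on the Fermi surface, which the hybridization reduces.

These statements are exact for the model~(\ref{Lag}), and we do not claim them for QCD itself. The model keeps only the channel in which the hedgehog condensate forms. Spin-one channels, which heavy-quark spin symmetry would require, could add transverse vertex corrections. We have also not examined whether the uniform saddle point is the global minimum in a strong field. Finally, collisions and the randomness of the impurities would broaden the resonance and restrict the dynamical limit to frequencies above the relaxation rate~\cite{Satow}. Including these effects is a natural next step.

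\appendix

\section{Derivation of the zero-momentum limit}
\label{app:Limit}

Here we derive Eqs.~(\ref{Master})--(\ref{Third}). At fixed ${\bm q}$ we have $d^3p=(2\pi/q)\,pp'\,dp\,dp'$ on the domain $|p-p'|\le q\le p+p'$. With $k=sp$ and $k'=s'p'$,
\begin{equation}
(s'\hat{\bm p}'-s\hat{\bm p})\cdot{\bm q}=\frac{(k+k')\,[q^2-(k-k')^2]}{2kk'}\,.
\end{equation}
Since $K$ is odd, we may restrict the integral to $k>0$ and double it. We set $(k,k')=(p-\delta/2,\,p+\delta/2)$ for $k'>0$, and $(k,k')=(p+\delta/2,\,-p+\delta/2)$ for $k'<0$, where $p$ now denotes the mean of $|k|$ and $|k'|$. Equation~(\ref{PiK}) becomes
\begin{equation}
\Pi_5=-\frac{N_c}{8\pi^2q^3}\int_{q/2}^\infty dp\int_{-q}^qd\delta\,
\Big[2p\,(q^2-\delta^2)\,K\big(p-\tfrac\delta2,p+\tfrac\delta2\big)+\delta\,(4p^2-q^2)\,K\big(p+\tfrac\delta2,-p+\tfrac\delta2\big)\Big]\,.
\end{equation}
We expand the first kernel to zeroth order in $\delta$ and the second to first order. The integrals $\int d\delta\,(q^2-\delta^2)=4q^3/3$ and $\int d\delta\,\delta^2=2q^3/3$ then give Eq.~(\ref{Master}). The region $p=O(q)$, where $K$ is at most of order $1/p$ because of the step in $g$, contributes only $O(q)$.

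For $g=\theta$ and $q_0\ne0$, the transitions $+\leftrightarrow-$ give
\begin{equation}
K(p,p)=U_+U_-\big[f(E_p^-)-f(E_p^+)\big]\frac{2R_p}{q_0^2-R_p^2}\,,
\end{equation}
which leads to Eq.~(\ref{Piph}).

For opposite signs of $k$ and $k'$, $O$ connects only a state $\zeta=\pm$ with a state ${\rm a}$. Equation~(\ref{Identity}) then gives, for any $g$,
\begin{equation}
K(p,-p')=\frac{Y(p,p';q_0)-Y(p',p;-q_0)}{p+p'}\,,\qquad
Y(p,p';q_0)=\sum_{\zeta=\pm}U_\zeta(p)\big[f(E_p^\zeta)-f(E_{p'}^{\rm a})\big]\frac{y_\zeta}{y_\zeta+q_0}\,.
\end{equation}
The derivative $\partial_k+\partial_{k'}=\partial_p-\partial_{p'}$ annihilates $p+p'$. At $p'=p$ it yields $(\partial_p-\partial_{p'})X/p$, where $X$ is the part of $Y$ even in $q_0$. This proves Eq.~(\ref{Pipa}). The integrand there falls off as $p^{-2}$.

To take $q_0=i\eta\to0$, we write $f(E_p^\zeta)-f(E_{p'}^{\rm a})=y_\zeta F_\zeta$, where $F_\zeta$ is smooth for $T>0$. The $q_0$-dependent part of $X$ is
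\begin{equation}
-\sum_{\zeta=\pm}U_\zeta F_\zeta\,\frac{\eta^2y_\zeta}{y_\zeta^2+\eta^2}\,.
\end{equation}
The last factor is bounded by $\eta/2$ and its derivative with respect to $y_\zeta$ by $1$. Both tend to zero for $y_\zeta\neq0$. At $p'=p$, $y_\zeta$ vanishes only at isolated points: it is strictly increasing for $g=\theta$, and for a smooth $g$ we assume this generic property. Dominated convergence then allows us to set $q_0=0$ in $X$, where $(\partial_p-\partial_{p'})X=\nu'(p)$. This gives Eq.~(\ref{Third}).

\section{Dynamical limit of the conserved current}
\label{app:Conserved}

The response of ${\bm J}_5$ consists of Eq.~(\ref{PiK}), with $O\to h_R^{[1]}-h_L^{[1]}$ in the kernel, and a contact term. The contact term does not depend on $q_0$ and cancels in $\Pi_J^{\rm sta}-\Pi_J^{\rm dyn}$. Transitions between different bands cancel as well, by the argument at the end of Appendix~\ref{app:Limit}. We are left with the terms with $\zeta=\zeta'$ in Eq.~(\ref{Master}).

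For $k'=k=p$, both vertices equal $dE_p^\zeta/dp$ if $\zeta=\pm$, and their product is $-1$ if $\zeta={\rm a}$. These terms contribute $\sum_\pm(dE_p^\zeta/dp)^2f'(E_p^\zeta)-f'(E_p^{\rm a})$ to $K(p,p)$ in the static limit only.

For $k=p$ and $k'=-p'$, the states ${\rm a}$ are not connected by either vertex. The states $(u_\zeta,0,t_\zeta)$ and $(0,u'_\zeta,t'_\zeta)$, with energies $E$ and $E'$, are connected through the heavy quark. The eigenvalue equation $Vg\,u_\zeta=(E-\lambda)t_\zeta$ gives the matrix elements
\begin{equation}
\langle h_R^{[1]}\rangle=t_\zeta t'_\zeta\,\frac{E-\lambda}{p+p'}\,,\qquad
\langle h_L^{[1]}\rangle=-t_\zeta t'_\zeta\,\frac{E'-\lambda}{p+p'}\,.
\end{equation}
The contribution to $K(p,-p')$ is thus
\begin{equation}
W_\zeta W'_\zeta\,\frac{(E+E'-2\lambda)(E-E')}{(p+p')^2}\,\frac{f(E)-f(E')}{q_0+E-E'}\,.
\end{equation}
For $q_0\neq0$ it is of second order in $p-p'$ and drops out of Eq.~(\ref{Master}). For $q_0=0$, applying $p^2(\partial_p-\partial_{p'})$ at $p'=p$ gives $W_\zeta^2(E-\lambda)f'(E)\,dE/dp$.

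Collecting the two cases, we obtain at any temperature
\begin{equation}
\Pi_J^{\rm dyn}=\frac{N_c\mu}{2\pi^2}+\frac{N_c}{6\pi^2}\int_0^\infty dp\,
\bigg\{\sum_{\zeta=\pm}f'(E_p^\zeta)\frac{dE_p^\zeta}{dp}\Big[2p\frac{dE_p^\zeta}{dp}+W_\zeta^2(E_p^\zeta-\lambda)\Big]-2pf'(E_p^{\rm a})\bigg\}\,.
\end{equation}
At $T=0$ only the Fermi surface of the band $\zeta=-$ contributes. There $dE_p^-/dp=Z$ and $W_-=1-Z$, which gives Eq.~(\ref{JDyn}).

\section{Size of the vertex correction}
\label{app:Bare}

We compare with the bare vertex at $T=\lambda=0$ and $q_0=0$, for $g=\theta$. Only $\Pi_5^{\rm pa}$ is affected. Setting $C_{\zeta'\zeta}=1$ replaces $X=-U_+$ by $-U_+(p+p')/y_+$, so that
\begin{equation}
\Pi_5^{\rm bare}-\Pi_5=\frac{N_c}{6\pi^2}\int_0^\infty dp\,\Big[p\,\frac{dU_+}{dp}\Big(\frac{2p}{y}-1\Big)+\frac{2p^2}{y^2}\,U_+U_-\Big]\,,\qquad y=E_p^++p+\mu\,.
\end{equation}
In terms of $E=E_p^+$ we have $U_+=E^2/(E^2+V^2)$ and $2p/y=1-r$, with $r=V^2/(2E^2+2\mu E-V^2)$. The integral becomes
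\begin{equation}
\int_{E_0^+}^\infty dE\,\bigg[\frac{V^2(E^2-V^2)}{2(E^2+V^2)^2}-\frac{r\,V^2E^2}{(E^2+V^2)^2}+\frac{r^2V^2}{2(E^2+V^2)}\bigg]\,.
\end{equation}

For $V\ll\mu$ the lower limit is $E_0^+\simeq V^2/\mu$. The first term is exactly $V^2E_0^+/[2(E_0^{+2}+V^2)]\simeq V^2/(2\mu)$. Rescaling $E$ by $V$ in the second term gives $-V^2/(4\mu)$, and rescaling it by $V^2/\mu$ in the third gives $+V^2/(4\mu)$. With $V^2=2\Delta^2$ we arrive at
\begin{equation}
\Pi_5^{\rm bare}-\Pi_5=\frac{N_c}{2\pi^2}\,\frac{\Delta^2}{3\mu}\,[1+o(1)]\,,
\end{equation}
as stated below Eq.~(\ref{StaZero}).

\begin{thebibliography}{99}
\bibitem{SonZhit} D.~T.~Son and A.~R.~Zhitnitsky, Phys. Rev. D {\bf 70}, 074018 (2004).
\bibitem{Metlitski} M.~A.~Metlitski and A.~R.~Zhitnitsky, Phys. Rev. D {\bf 72}, 045011 (2005).
\bibitem{Newman} G.~M.~Newman and D.~T.~Son, Phys. Rev. D {\bf 73}, 045006 (2006).
\bibitem{Buividovich} P.~V.~Buividovich, D.~Smith, and L.~von Smekal, ``Numerical study of the chiral separation effect in two-color QCD at finite density,'' arXiv:2012.05184.
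\bibitem{KW} D.~E.~Kharzeev and H.~J.~Warringa, Phys. Rev. D {\bf 80}, 034028 (2009).
\bibitem{Source} D.~Suenaga, Y.~Araki, K.~Suzuki, and S.~Yasui, ``Chiral separation effect catalyzed by heavy impurities,'' arXiv:2012.15173.
\bibitem{YasuiSudoh} S.~Yasui and K.~Sudoh, Phys. Rev. C {\bf 88}, 015201 (2013).
\bibitem{Hattori15} K.~Hattori, K.~Itakura, S.~Ozaki, and S.~Yasui, Phys. Rev. D {\bf 92}, 065003 (2015).
\bibitem{YSI1} S.~Yasui, K.~Suzuki, and K.~Itakura, Nucl. Phys. A {\bf 983}, 90 (2019).
\bibitem{YSI2} S.~Yasui, K.~Suzuki, and K.~Itakura, Phys. Rev. D {\bf 96}, 014016 (2017).
\bibitem{Araki} Y.~Araki, D.~Suenaga, K.~Suzuki, and S.~Yasui, ``Spin-orbital magnetic response of relativistic fermions with band hybridization,'' arXiv:2011.00882.
\bibitem{Review} P.~Adhikari {\it et al.}, ``Strongly interacting matter in extreme magnetic fields,'' arXiv:2412.18632.
\bibitem{HQSP} D.~Suenaga, Y.~Araki, K.~Suzuki, and S.~Yasui, ``Heavy-quark spin polarization induced by the Kondo effect in a magnetic field,'' arXiv:2109.14799.
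\bibitem{Ozaki} S.~Ozaki, K.~Itakura, and Y.~Kuramoto, Phys. Rev. D {\bf 94}, 074013 (2016).
\bibitem{Hattori22} K.~Hattori, D.~Suenaga, K.~Suzuki, and S.~Yasui, ``Dirac Kondo effect under magnetic catalysis,'' arXiv:2211.16150.
\bibitem{BallChiu} J.~S.~Ball and T.-W.~Chiu, Phys. Rev. D {\bf 22}, 2542 (1980).
\bibitem{Dorokhov} A.~E.~Dorokhov and W.~Broniowski, ``Vector and axial-vector correlators in a nonlocal chiral quark model,'' arXiv:hep-ph/0305037.
\bibitem{MaPesin} J.~Ma and D.~A.~Pesin, Phys. Rev. B {\bf 92}, 235205 (2015).
\bibitem{Zhong} S.~Zhong, J.~E.~Moore, and I.~Souza, Phys. Rev. Lett. {\bf 116}, 077201 (2016).
\bibitem{AC} Y.~Aharonov and A.~Casher, Phys. Rev. A {\bf 19}, 2461 (1979).
\bibitem{Bhatia} R.~Bhatia, {\it Matrix Analysis} (Springer, New York, 1997), Chap.~V.
\bibitem{Zubkov} M.~A.~Zubkov and R.~A.~Abramchuk, Phys. Rev. D {\bf 107}, 094021 (2023).
\bibitem{ReadNewns} N.~Read and D.~M.~Newns, J. Phys. C {\bf 16}, 3273 (1983).
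\bibitem{Coleman} P.~Coleman, J.~B.~Marston, and A.~J.~Schofield, Phys. Rev. B {\bf 72}, 245111 (2005).
\bibitem{SuenagaKojo} D.~Suenaga and T.~Kojo, ``Delineating chiral separation effect in two-color dense QCD,'' arXiv:2105.10538.
\bibitem{Satow} D.~Satow and H.-U.~Yee, Phys. Rev. D {\bf 90}, 014027 (2014).
\end{thebibliography}

\end{document}
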